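\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\m{\mathfrak m}
\def\ii{\mathrm i}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Sharp completeness of the generalised hodograph method]{Sharp completeness of the generalised hodograph method for non-diagonalisable integrable systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the generalised hodograph method gives the general solution of a regular non-diagonalisable integrable system of hydrodynamic type with real eigenvalues. To each system we attach a rational number $\kappa\in[0,1)$, computed by a finite algorithm on each Jordan block separately. The symmetries are complete, and the method solves every transversal Cauchy problem, in $C^\infty$ if and only if $\kappa=0$, and in the Gevrey class of order $s>1$ if and only if $s\kappa\le1$. Completeness was known in the analytic category, and for smooth systems of Darboux--Tsarev type, which form a proper subclass of those with $\kappa=0$. Every rational value of $\kappa$ in $[0,1)$ occurs.
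\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a necessary and sufficient condition for the generalised hodograph method to provide the general solution of a non-diagonalisable integrable system of hydrodynamic type.

For a diagonal semi-Hamiltonian system $u^i_t=v^i(u)u^i_x$, Tsarev \cite{Ts} showed that each symmetry $u^i_\tau=w^i(u)u^i_x$ yields a solution through the equations $x+tv^i=w^i$. He also showed that every solution with non-vanishing $u^i_x$ arises locally in this way. This second statement, called \emph{completeness}, rests on a theorem of Darboux \cite{Da}.

Lorenzoni, Perletti and van Gemst \cite{LPG2} carried the method over to systems $u_t=V(u)u_x$ with $V=\mathrm{diag}(V_{(1)},\dots,V_{(r)})$ and
\[
V_{(\alpha)}=\begin{bmatrix}
X^{1(\alpha)}&0&\dots&0\\
X^{2(\alpha)}&X^{1(\alpha)}&\dots&0\\
\vdots&\ddots&\ddots&\vdots\\
X^{m_\alpha(\alpha)}&\dots&X^{2(\alpha)}&X^{1(\alpha)}
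\end{bmatrix}.
\]
In terms of the product $\circ$ and the unit $e$ of a regular F-manifold, such a system reads
\begin{equation}\label{sys}
u_t=X\circ u_x,
\end{equation}
and a symmetry $u_\tau=Y\circ u_x$ gives a solution through
\begin{equation}\label{hod}
x\,e+t\,X(u)=Y(u).
\end{equation}
Near an algebraically generic point, every integrable system with a $\mathfrak{gl}$-regular matrix and real eigenvalues can be put in this form \cite{AL2,BKM2}.

Two general completeness theorems are available. The first \cite[Section 4]{LPG2} holds in $C^\infty$ for systems of \emph{Darboux--Tsarev type}, that is, when
\begin{equation}\label{DT}
\d_{j(\beta)}X^{i(\alpha)}=0\qquad\text{for all }\alpha,\beta\text{ and all }j>i.
\end{equation}
The second, due to Arsie and Lorenzoni \cite[Theorems 4.2 and 4.6]{AL1}, dispenses with \eqref{DT} and even with regularity. It relies on the Cauchy--Kovalevskaya theorem, so the system and the data must be analytic. Neither theorem covers non-analytic data when \eqref{DT} fails.

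We introduce a rational number $\kappa\in[0,1)$, the \emph{Levi index} of the system. Let $G^s$ denote the Gevrey class of order $s$, and let $G^\infty=C^\infty$.

\medskip\noindent
{\bf Main result I} (Theorem \ref{main} and Corollary \ref{general}). \emph{Let \eqref{sys} be integrable and of class $G^s$, with $1<s\le\infty$. The symmetries are complete in $G^s$ if and only if $s\kappa\le1$, which for $s=\infty$ means $\kappa=0$. The same condition is necessary and sufficient for \eqref{hod} to solve all transversal Cauchy problems of class $G^s$. When it holds, every transversal $G^s$ solution is locally given by \eqref{hod}.}
\medskip

The endpoint $s=1/\kappa$ is included. If $m\ge2$ is the largest block size, then $\kappa\le1-1/m$. Analyticity can therefore always be relaxed to $G^{m/(m-1)}$, and this exponent is optimal. The second result concerns the computation of the index.

\medskip\noindent
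{\bf Main result II} (Section \ref{sec:index} and Propositions \ref{small}, \ref{all}). \emph{The index is the maximum of the indices $\kappa_\alpha$ of the blocks, and $\kappa_\alpha$ is computed with the variables of the other blocks frozen. For a block of size $m$, the condition $\kappa_\alpha=0$ consists of $m(m-1)/2$ differential equations on $X$. The values attained by integrable systems are exactly the fractions $c/d$ with $0\le c<d\le m$.}
\medskip

In particular, none of the conditions \eqref{DT} with $\alpha\ne\beta$ is needed. If all blocks have size at most two, smooth completeness is equivalent to $\d_{2(\alpha)}X^{1(\alpha)}=0$ for the blocks of size two. From size three on, the conditions \eqref{DT} with $\alpha=\beta$ are too strong as well.

Both kinds of behaviour have been seen in examples. General solutions are known explicitly for Nijenhuis operators \cite{BKM1} and for reductions of the soliton gas equation \cite{FP}, whereas equations of heat type appear in \cite{KO,XF}. The analytic ideas used below come from the theory of hyperbolic operators with characteristics of constant multiplicity. For one scalar operator, Levi conditions and Gevrey thresholds are classical \cite{FS,Iv,Ko1}, and $1/(1-\kappa)$ plays the role of Komatsu's irregularity. Determined systems are treated by normal forms and non-commutative determinants in \cite{DTa,Ma}. We also use Ovsyannikov's iteration \cite{Ov} and a version of Mizohata's microlocal energy method \cite{Mi}. The system for the symmetries, however, is overdetermined and couples all the blocks, and \eqref{hod} only calls for data of a special form. The main work is to reduce it to one scalar operator per block, and to show that these special data already detect the obstruction.

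Section \ref{sec:prel} fixes the setting. Section \ref{sec:hod} reduces the Cauchy problem for \eqref{sys} to a linear problem along a straight line. The index is introduced in Section \ref{sec:index}, first for one block and then in general. Section \ref{sec:compl} contains the completeness theorem and the examples. We end with an open problem.

\section{Preliminaries}\label{sec:prel}

\subsection{Regular F-manifolds with compatible connection}
In the canonical coordinates of \cite{DH}, the manifold is an open subset $U$ of the algebra
\[
\A=\A_1\oplus\dots\oplus\A_r,\qquad \A_\alpha=\mathbb R[\epsilon_\alpha]/(\epsilon_\alpha^{m_\alpha}),\qquad n=m_1+\dots+m_r .
\]
We write $e_\alpha=\epsilon_\alpha^0$ for the unit of $\A_\alpha$, $\m_\alpha$ for its maximal ideal, and $e=\sum e_\alpha$. A point is $u=\sum u^{i(\alpha)}\epsilon_\alpha^{i-1}$, and $x^\alpha=u^{1(\alpha)}$ is the \emph{main variable} of the block $\alpha$. From now on the product is written by juxtaposition, and $a\in\A$ also denotes the operator of multiplication by $a$. For a vector field $Y:U\to\A$ we set $Y^{(\alpha)}=e_\alpha Y$, and $dY$ is the endomorphism $a\mapsto\d_aY$.

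As in \cite{LPG2}, we assume that the eigenvalues $X^{1(\alpha)}$ are pairwise distinct and that $X^{2(\alpha)}\ne0$ whenever $m_\alpha\ge2$. Then $X(u)$ generates $\A$, and every endomorphism commuting with it is a multiplication. We recall the natural connection of \cite{LPG1} in a form suited to our computations.

\begin{lemma}\label{conn}
There is a unique family of endomorphisms $\Gamma_a(u)$, linear in $a\in\A$, such that
\begin{equation}\label{defG}
[\Gamma_a,X]=-[dX,a],\qquad \Gamma_ae=0 .
\end{equation}
It satisfies
\begin{equation}\label{sym}
[\Gamma_a,b]=[\Gamma_b,a],\qquad \Gamma_ab=\Gamma_ba,\qquad \Gamma_e=0 .
\end{equation}
\end{lemma}

\begin{proof}
The difference of two solutions is a multiplication that kills $e$, so it vanishes. At a given point, write $a=P(X)$ with $P$ a polynomial and put $K_a=\frac{d}{d\eta}P(X+\eta\,dX)|_{\eta=0}$. Polynomials in $X+\eta\,dX$ commute with each other. Hence $[K_a,b]=[K_b,a]$ and $[K_a,X]=[dX,a]$. Thus $\Gamma_a=-K_a+(K_ae)$ solves \eqref{defG} and satisfies the first identity in \eqref{sym}. Applying that identity to $e$ gives the other two.
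\end{proof}

The natural connection is $\nabla_a=\d_a+\Gamma_a$. Its coefficients are rational in $X$ and $dX$.

\subsection{Symmetries}
Expanding $u_{t\tau}=u_{\tau t}$ and cancelling a factor $u_x$, which is generically invertible, we find that $Y$ is a symmetry if and only if
\begin{equation}\label{comm}
[dY,X]=[dX,Y].
\end{equation}
By \eqref{defG}, this says that $dY+\Gamma_Y$ is a multiplication, necessarily by $\d_eY$. Equivalently,
\begin{equation}\label{Da}
\D_aY=0\quad\text{for all }a\in\A,\qquad\text{where }\D_a:=\d_a-a\,\d_e+\Gamma_a .
\end{equation}
Note that $\D_e=0$. By \eqref{sym}, the commutator $[\D_a,\D_b]$ has order zero. It equals $R(a,b)-aR(e,b)+bR(e,a)$, where $R$ is the curvature of $\nabla$. The system \eqref{sys} is called \emph{integrable} if
\begin{equation}\label{int}
[\D_a,\D_b]=0\qquad\text{for all }a,b\in\A .
\end{equation}
By \cite[Section 3]{LPG2}, this is the condition defining F-manifolds with compatible connection \cite{LPR}.

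\begin{remark}\label{formal}\normalfont
Integrability holds if and only if, at each point, the values of the formal power series symmetries span $\A$. Indeed, if \eqref{int} holds, arbitrary formal data on a line parallel to $e$ extend recursively to a formal solution of \eqref{Da}. Conversely, the matrices $[\D_a,\D_b]$ kill every formal symmetry.
\end{remark}

\subsection{Gevrey classes}
For $1<s<\infty$, a function belongs to $G^s$ if locally $|\d^\nu f|\le C^{|\nu|+1}\nu!^s$. These classes are stable under products, derivatives and composition. The implicit function theorem and the existence theorem for ordinary differential equations with parameters hold in them \cite{Ko2,Ko3}. Throughout, $1<s\le\infty$, $X\in G^s(U)$, and the system is integrable. Data and solutions are understood as germs.

\section{The generalised hodograph method}\label{sec:hod}

A curve $\varphi$ in $U$ is \emph{transversal} if $\varphi'$ is invertible in $\A$, that is, if all the main variables have non-zero derivative along it. The Cauchy problem $u(x,t_0)=\varphi(x)$ is solved by \eqref{hod} once we have a symmetry with
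\begin{equation}\label{match}
Y(\varphi(x))=x\,e+t_0X(\varphi(x)).
\end{equation}
This is the content of the next lemma, taken from \cite{LPG2,AL1}.

\begin{lemma}\label{formula}
Let $\varphi$ and the symmetry $Y$ be of class $G^s$ and satisfy \eqref{match}. Then \eqref{hod} has a unique local solution $u(x,t)$ close to $\varphi$. It is of class $G^s$ and solves \eqref{sys} with $u(x,t_0)=\varphi(x)$.
\end{lemma}

\begin{proof}
Wherever $Y-tX=xe$ we have $\Gamma_{Y-tX}=0$, so $d(Y-tX)$ is the multiplication by $K=\d_e(Y-tX)$. At $t=t_0$ we have $K\varphi'=e$, so the implicit function theorem applies. Differentiating \eqref{hod} gives $Ku_x=e$ and $Ku_t=X$.
\end{proof}

\begin{definition}
The symmetries are \emph{complete in $G^s$} if, for every $p\in U$ and all $G^s$ germs $f^\alpha:(\mathbb R,0)\to\A_\alpha$, there is a $G^s$ symmetry near $p$ with
\[
Y^{(\alpha)}(p+xe_\alpha)=f^\alpha(x),\qquad\alpha=1,\dots,r .
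\]
The hodograph method is \emph{complete in $G^s$} if, for every transversal $G^s$ curve $\varphi$, there is a $G^s$ symmetry satisfying \eqref{match}.
\end{definition}

The first notion is that of \cite{LPG2}, with the class of the $n$ arbitrary functions specified. The next lemma straightens a transversal curve. It uses the standard extension of a function of a real variable to $\A$ (compare \cite{BKM1}).

\begin{lemma}\label{straight}
Let $\varphi$ be a transversal $G^s$ curve. There is a local $G^s$ diffeomorphism $F$ with $F(xe)=\varphi(x)$ such that $Y$ is a symmetry for $X$ if and only if $Y(F)$ is a symmetry for $X(F)$. The system defined by $X(F)$ is integrable. The map $F$ acts on each block separately and preserves the foliations $x^\alpha=\mathrm{const}$.
\end{lemma}

\begin{proof}
Put
\[
F^{(\alpha)}(u)=\sum_{j<m_\alpha}\frac1{j!}\,\frac{d^j\varphi^{(\alpha)}}{dx^j}(x^\alpha)\,\big(u^{(\alpha)}-x^\alpha e_\alpha\big)^j .
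\]
Since $\m_\alpha^{m_\alpha}=0$, the differential $dF$ is the multiplication by $F'=\d_eF$. This is invertible because $F'(xe)=\varphi'(x)$. Substituting $F$ multiplies both sides of \eqref{comm} on the right by $F'$. Integrability follows from Remark \ref{formal}.
\end{proof}

\section{The Levi index}\label{sec:index}

\subsection{One Jordan block}
Let $N$ be the operator of multiplication by $\epsilon$ on $\mathbb R[\epsilon]/(\epsilon^m)=\mathbb R^m$, where $m\ge2$. We consider pairwise commuting operators
\begin{equation}\label{Lj}
L_j=\d_{y_j}-N^j\d_x+G_j,\qquad j=1,\dots,m-1,
\end{equation}
acting on $\mathbb R^m$-valued functions $W$. The matrices $G_j$ are $G^s$ functions of $x,y$ and possibly of parameters. For a system with one block, these are the operators $\D_{\epsilon^j}$, with $x=u^1$ and $y_j=u^{j+1}$.

Let $\mathcal F$ be the ring of $G^s$ functions on the domain, and let $\Psi=\mathcal F((\d_x^{-1}))$ be the ring of formal pseudo-differential operators. The \emph{order} of an operator is the largest exponent whose coefficient is not identically zero. Let $\M=\mathcal F[\d_x]^m\subset\Psi^m$ be the module of rows of differential operators, and let $\ell_i\in\M$ be the row with $\ell_iW=W^i$. For $P\in\Psi^m$ put
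\[
\delta_jP=\frac{\d P}{\d y_j}+P\,(N^j\d_x-G_j),
\]
where the first term is obtained by differentiating the coefficients. For $P\in\M$ we have
\begin{equation}\label{delta}
\d_{y_j}(PW)=(\delta_jP)W+PL_jW .
\end{equation}
The maps $\delta_j$ commute because the $L_j$ do. Moreover $\delta_j(QP)=(\d Q/\d y_j)P+Q\,\delta_jP$ for $Q\in\Psi$.

Define $T_k=\delta_1^k\ell_m$. Then $T_k=\d_x^k\ell_{m-k}+(\text{lower order})$ for $k<m$, while $\ord T_m\le m-1$. Hence $T_0,\dots,T_{m-1}$ is a basis of $\Psi^m$ over $\Psi$, and $\ord\sum_kQ_kT_k=\max_k(\ord Q_k+k)$. In particular
\begin{equation}\label{scalar}
T_m=\sum_{k=0}^{m-1}b_kT_k,\qquad b_k\in\Psi,\quad\ord b_k\le m-1-k .
\end{equation}
Formally, this is a scalar equation of order $m$ in $y_1$ for the last component of $W$.

\begin{definition}\label{defk}
The \emph{Levi index} of the operators \eqref{Lj} is
\[
\kappa=\max\Big\{0,\ \max_{0\le k<m}\frac{\ord b_k}{m-k}\Big\}.
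\]
For $m=1$ we set $\kappa=0$.
\end{definition}

Thus $\kappa=c/d$ with $0\le c<d\le m$. Only the $m(m-1)/2$ coefficients of positive powers of $\d_x$ in the $b_k$ enter the definition. They are differential polynomials in $G_1$, obtained from \eqref{scalar} in finitely many steps, and $\kappa=0$ means that they all vanish. When $\kappa>0$, we denote by $\bar b_k$ the coefficient of $\d_x^{\kappa(m-k)}$ in $b_k$, taken to be zero if the exponent is not an integer.

The definition involves the direction $y_1$ only. We now show that integrability makes it control the other directions too. Define the \emph{weight}
\[
\wt\sum_kQ_kT_k=\max_k(\ord Q_k+k\kappa),
\]
so that $\wt P\le\ord P\le\wt P+m-1$.

\begin{lemma}\label{weight}
For all $j$ and $P$ we have $\wt\delta_jP\le\wt P+\kappa$.
\end{lemma}

\begin{proof}
It suffices to take $P=T_k$ with $k<m$. For $j=1$ the claim follows from $\wt T_m\le m\kappa$. For general $j$, the row $\delta_jT_0$ equals $\d_x\ell_{m-j}$ up to order zero, and hence equals $\d_x^{1-j}T_j$ up to order zero. Therefore
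\[
\wt\delta_jT_0\le\max\{1-j+j\kappa,\,0\}\le\kappa .
\]
Since $\delta_jT_k=\delta_1^k\delta_jT_0$, the case $j=1$ gives $\wt\delta_jT_k\le(k+1)\kappa$.
\end{proof}

\begin{lemma}\label{growth}
Let $d_i$ be the largest order of the rows obtained by applying at most $i$ of the maps $\delta_j$ to $\ell_1,\dots,\ell_m$. Then
\[
i\kappa\le d_i\le i\kappa+m-1 .
\]
The same bounds hold if only $\delta_1$ is used.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{weight}. For the lower bound we may assume $\kappa>0$. Expand $T_i$ in the basis $T_0,\dots,T_{m-1}$, and let $c_{ik}$ be the coefficient of $\d_x^{\kappa(i-k)}T_k$. Differentiating coefficients does not raise the weight. By induction, $\sum_kc_{ik}\lambda^k$ is therefore the remainder of $\lambda^i$ modulo $\lambda^m-\sum_k\bar b_k\lambda^k$. At a point where some $\bar b_k\ne0$, this polynomial has a non-zero root, so the remainder is non-zero. Hence $\ord T_i\ge\wt T_i=i\kappa$.
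\end{proof}

The next lemma replaces the formal relation \eqref{scalar} by an exact differential system. Put
\[
n_k=m-\lfloor k\kappa\rfloor,\qquad \mu_k=k\kappa-\lfloor k\kappa\rfloor\in[0,1),\qquad S_k=\d_x^{n_k}T_k\qquad(0\le k<m),
\]
and let $S$ be the column with entries $S_k$.

\begin{lemma}\label{prol}
There is a finite column $V$ of elements of $\M$, of order at most $2m-2$, whose entries form an $\mathcal F$-basis of $\M$ together with the rows $\d_x^iS_k$, $i\ge0$. It satisfies
\begin{equation}\label{prolsys}
\d_xV=A_0V+A_1S,\qquad \delta_jS=B_jS+C_jV,\qquad \delta_jV=B_j'S+C_j'V .
\end{equation}
Here $A_0,A_1,C_j,C_j'$ are matrices of functions, and $B_j,B_j'$ are matrices of differential operators in $x$. The matrix $B_j$ is the differential part of the matrix expressing $\delta_jS$ in the $\Psi$-basis $S$, and
\begin{equation}\label{ordB}
\ord(B_j)_{kl}\le\kappa+\mu_k-\mu_l .
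\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of those $P\in\M$ whose expansion $P=\sum Q_kS_k$ has all $Q_k$ of negative order. Separating the differential parts of the $Q_k$ gives $\M=\mathcal V\oplus\bigoplus_k\mathcal F[\d_x]S_k$. The leading term of $S_k$ is $\d_x^{n_k+k}\ell_{m-k}$. So the quotient of $\M$ by the second summand is free over $\mathcal F$, with basis $\d_x^i\ell_{m-k}$, $i<n_k+k$. Hence $\mathcal V$ has a finite basis $V$. Its entries have order less than $\max_k(n_k+k)\le2m-1$.

Clearly $\d_x\mathcal V\subset\mathcal V+\sum_k\mathcal FS_k$, which is the first relation. The other two are the decompositions of $\delta_jS$ and $\delta_jV$. Finally, \eqref{ordB} follows from Lemma \ref{weight} and $\wt S_k=m+\mu_k$.
\end{proof}

\begin{remark}\normalfont
When $\kappa=0$, the first two relations in \eqref{prolsys} are equations for $VW$ and $SW$ with no derivatives on the right. This is the shape required by Darboux's theorem. It is shown in \cite{LPG2} that \eqref{DT} is necessary in order to apply that theorem to the components of $Y$. The extra room here comes from taking derivatives of $Y$ as unknowns.
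\end{remark}

\subsection{Arbitrary Jordan block structure}
Fix a block $\alpha$, and let $\pi$ and $\pi'$ be the multiplications by $e_\alpha$ and $e-e_\alpha$. For $a\in\m_\alpha$ put
\[
\E_a=\D_a-a\D_{e_\alpha}=\nabla_a-a\nabla_{e_\alpha}.
\]
Freezing the variables of the other blocks in $X^{(\alpha)}$ gives a system with one block. Let $G_a$ be the coefficients of its natural connection, and let $L_a=\d_a-a\,\d_{x^\alpha}+G_a$.

\begin{lemma}\label{blocks}
For $a,a'\in\m_\alpha$ and $b\in\A$ we have
\begin{gather}
\pi\E_a=L_a\pi,\qquad \pi'\E_a=\pi'(\d_a+\Gamma_a),\label{tri}\\
[\E_a,\D_b]=[\Gamma_b,a]\,\D_{e_\alpha},\qquad [L_a,L_{a'}]=0.\label{ED}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{sym}, $[\Gamma_{e_\alpha},c]=[\Gamma_c,\pi]$ for all $c\in\A_\alpha$. Multiplying by $\pi$ on both sides shows that $\pi\Gamma_{e_\alpha}\pi$ commutes with $\A_\alpha$. It is therefore the multiplication by some $\omega\in\A_\alpha$. Multiplying instead by $\pi$ on the left and $\pi'$ on the right gives $\pi(\Gamma_c-c\Gamma_{e_\alpha})\pi'=0$.

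The endomorphisms $\pi\Gamma_c\pi-c\omega$ of $\A_\alpha$ kill $e_\alpha$. They satisfy the first equation in \eqref{defG} for the frozen system, as one sees by taking the $(\alpha,\alpha)$ block of that equation. So they coincide with $G_c$, and \eqref{tri} follows.

The first identity in \eqref{ED} follows from \eqref{int} and $[\D_b,a]=[\Gamma_b,a]$. Using it together with \eqref{sym}, we get
\[
[\E_a,\E_{a'}]=\big(a\Gamma_{e_\alpha}a'-a'\Gamma_{e_\alpha}a\big)\D_{e_\alpha}=(a\omega a'-a'\omega a)\D_{e_\alpha}=0 .
\]
By \eqref{tri}, the operators $L_a$ commute.
\end{proof}

\begin{definition}
The index $\kappa_\alpha$ is the Levi index of the operators $L_{\epsilon_\alpha^j}$ on $U$, with the variables of the other blocks as parameters. The \emph{Levi index of the system} is $\kappa=\max_\alpha\kappa_\alpha$.
\end{definition}

\begin{lemma}\label{invar}
The indices $\kappa_\alpha$, computed on corresponding open sets, are unchanged by the map $F$ of Lemma \ref{straight}.
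\end{lemma}

\begin{proof}
Consider linear differential expressions in $W=Y^{(\alpha)}$ with respect to the variables of the block, modulo the differential consequences of $L_aW=0$. Since the $\delta_j$ commute, replacing $\d_{y_j}$ by $\delta_j$ gives each class a unique representative in $\M$. This replacement does not increase the order. Hence $d_i$ is the least order needed to represent all derivatives of $W$ of order at most $i$ along vector fields that are tangent to the block and annihilate $x^\alpha$.

The map $F$ preserves this family of vector fields. It also preserves the equations $L_aW=0$, which are equivalent to \eqref{comm} for the frozen system. So it preserves $d_i$, and $\kappa_\alpha=\lim d_i/i$ by Lemma \ref{growth}.
\end{proof}

\section{Completeness of symmetries}\label{sec:compl}

We place the base point at the origin and set $\Sigma=\mathrm{span}(e_1,\dots,e_r)$. Two kinds of data will be treated together. Let $q_\alpha(u)=x^\alpha e_\alpha$ for all $\alpha$ (\emph{axial data}), or $q_\alpha(u)=x^\alpha e$ for all $\alpha$ (\emph{diagonal data}). In both cases we prescribe
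\begin{equation}\label{data}
Y^{(\alpha)}(q_\alpha(u))=f^\alpha(x^\alpha),\qquad\alpha=1,\dots,r .
\end{equation}

\subsection{Sufficiency}
We first solve the equations on $\Sigma$, and then add the nilpotent directions one at a time. In this subsection the coefficients and the data may depend in a $G^s$ way on further parameters, and the solutions then do so too. The first lemma is a Gevrey version of Darboux's theorem.

\begin{lemma}\label{sigma}
For $G^s$ germs $f^\alpha$, there is a unique $G^s$ germ $Y$ on $\Sigma$ satisfying \eqref{data} and $\D_{e_\beta}Y=0$ for all $\beta$.
\end{lemma}

\begin{proof}
The equations say that $\Omega^\alpha_\beta:=(\nabla_{e_\beta}Y)^{(\alpha)}$ vanishes for $\beta\ne\alpha$. The segment from $q_\alpha(u)$ to $u$ lies in a hyperplane $x^\alpha=\mathrm{const}$. Integrating along it, with $v=u-q_\alpha(u)$, gives
\begin{equation}\label{inteq}
Y^{(\alpha)}(u)=f^\alpha(x^\alpha)-\int_0^1(\Gamma_vY)^{(\alpha)}\big(q_\alpha(u)+\tau v\big)\,d\tau .
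\end{equation}
On the cube $\max|x^\beta|\le\rho$ we use the norm $\sum_ih^i\,i!^{-s}\sup\|d^iY\|$, where the multilinear norms refer to the maximum norm of $\Sigma$ and the parameters. This norm is submultiplicative. It does not increase under the linear contractions $u\mapsto q_\alpha(u)+\tau v$, and the factor $v$ has norm at most $2(\rho+h)$. So \eqref{inteq} is a contraction for small $\rho$ and $h$. For $s=\infty$ we use finite sums with $i!$ in place of $i!^s$; then $h$ depends on the number of terms but $\rho$ does not. Thus \eqref{inteq} has a unique solution, of class $G^s$.

It remains to check that $\Omega=0$. For $\beta,\gamma\ne\alpha$, the $\alpha$-component of $[\D_{e_\beta},\D_{e_\gamma}]Y=0$ expresses $\d_{e_\beta}\Omega^\alpha_\gamma-\d_{e_\gamma}\Omega^\alpha_\beta$ linearly in terms of the undifferentiated $\Omega$'s. On each hyperplane $x^\alpha=\mathrm{const}$, the form $\sum_{\beta\ne\alpha}\Omega^\alpha_\beta dx^\beta$ vanishes on the radial field centred at $q_\alpha(u)$, by \eqref{inteq}. Poincar\'e's homotopy formula then gives $\sup|\Omega|\le C\rho\sup|\Omega|$. Hence $\Omega=0$ for small $\rho$.
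\end{proof}

\begin{lemma}\label{nilp}
Suppose that the index of the operators \eqref{Lj} satisfies $s\kappa\le1$. For each $j$, the equation $L_jW=0$ has a unique $G^s$ solution with given $G^s$ data on $y_j=0$. Any of the variables other than $x$ and $y_j$ may be frozen.
\end{lemma}

\begin{proof}
Write $t=y_j$, denote by $z$ the remaining variables, and work on a small box. Put $Z=SW$ and $v=(VW)|_{x=0}$. By \eqref{prolsys},
\[
VW=\mathcal K(Z,v):=\Phi\Big(v+\int_0^x\Phi^{-1}A_1Z\,dx\Big),\qquad \d_x\Phi=A_0\Phi,\quad\Phi|_{x=0}=I .
\]
The map $W\mapsto(Z,v)$ is bijective. Indeed, given $(Z,v)$, define an $\mathcal F$-linear map on $\M$ by $\d_x^iS_k\mapsto\d_x^iZ_k$ and $V\mapsto\mathcal K(Z,v)$. It commutes with $\d_x$, so it has the form $P\mapsto PW$ for a unique $W$. By \eqref{delta}, the equation $L_jW=0$ is therefore equivalent to
\begin{equation}\label{evol}
\d_tZ=B_jZ+C_j\mathcal K(Z,v),\qquad \d_tv=(B_j'Z)|_{x=0}+C_j'|_{x=0}\,v .
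\end{equation}
Denote the right-hand side by $\mathcal L(t)(Z,v)$.

Let $s=\infty$. Then $\kappa=0$ and $B_j$ has order zero. For every $l\ge\ord B_j'$, the operator $\mathcal L(t)$ is bounded, and smooth in $t$, for the norm $\max_{i,|\nu|\le l}\sup|\d_x^i\d_z^\nu(Z,v)|$. So \eqref{evol} is a linear ordinary differential equation in each of these Banach spaces. It has a unique smooth solution, on an interval independent of $l$.

Let $s<\infty$. We use the norms
\[
\|(Z,v)\|_\rho=\sum_{k,i,\nu}\frac{\rho^ih^{|\nu|}}{(i!\,\nu!)^s(i+1)^{s\mu_k}}\sup|\d_x^i\d_z^\nu Z_k|+\sum_\nu\frac{h^{|\nu|}}{\nu!^s}\sup|\d_z^\nu v|,
\]
with $\rho_0/2\le\rho\le\rho_0$. For small $\rho_0$ and $h$, Leibniz's rule shows that multiplication by any of the coefficients is bounded on each component. Since $0\le\mu_k<1$, the operator $\int_0^x$ is bounded from any component to any other. The map $Z\mapsto(B_j'Z)|_{x=0}$ is bounded as well.

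Now consider $\d_x^d$, acting from the component $l$ with radius $\rho$ to the component $k$ with radius $\rho'<\rho$, where $d\le\kappa+\mu_k-\mu_l$. Comparing weights, its norm is at most
\[
C\sup_i\Big(\frac{\rho'}{\rho}\Big)^i(i+1)^{s(d+\mu_l-\mu_k)}\le C\sup_i\Big(\frac{\rho'}{\rho}\Big)^i(i+1)\le\frac{C'}{\rho-\rho'},
\]
because $s\kappa\le1$. By \eqref{ordB}, $\mathcal L(t)$ has norm at most $C/(\rho-\rho')$ between these spaces. Dividing $[\rho_0/2,\rho_0]$ into $i$ equal parts, we bound the $i$-th term of the Picard series by
\[
\frac{|t|^i}{i!}\Big(\frac{2Ci}{\rho_0}\Big)^i\le\Big(\frac{6C|t|}{\rho_0}\Big)^i
\]
times the norm of the data. This gives existence for small $|t|$. The same estimate gives uniqueness, since every $G^s$ solution has finite norm once the box, $\rho_0$ and $h$ are small.

To obtain joint regularity in $(x,t,z)$, apply the same argument to the equation $\d_\tau(Z,v)=t\mathcal L(\tau t)(Z,v)$, with $t$ counted among the variables $z$. At a small fixed $\tau\ne0$, its solution is of class $G^s$ in $(x,t,z)$. By uniqueness, it is the solution of \eqref{evol} at time $\tau t$.
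\end{proof}

\begin{proposition}\label{suff}
If $s\kappa\le1$, then all axial or diagonal data of class $G^s$ determine a unique $G^s$ symmetry.
\end{proposition}

\begin{proof}
Let $H\supset\Sigma$ be a coordinate subspace on which $Y$ has been constructed, with $\D_bY=0$ for all $b\in H$. This makes sense because $e\in H$, and Lemma \ref{sigma} provides the case $H=\Sigma$. Let $a=\epsilon_\alpha^j\notin H$ and $H'=H\oplus\mathbb Ra$.

By \eqref{tri}, the equation $\E_aY=0$ consists of $L_a\pi Y=0$ and of a linear ordinary differential equation for $\pi'Y$. By Lemma \ref{nilp}, it has a unique $G^s$ solution on $H'$ with the given values on $H$. We must check the remaining equations.

Put $E=\D_{e_\alpha}Y$, which vanishes on $H$. By \eqref{ED} and \eqref{sym}, $\E_aE=[\Gamma_a,\pi]E$. The two components of this equation are
\[
\d_a(\pi'E)+\pi'\Gamma_a\pi'E=0,\qquad L_a\pi E=-\pi\Gamma_a\pi'E .
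\]
The first gives $\pi'E=0$, and then the second gives $\pi E=0$ by Lemma \ref{nilp}. For $b\in H$, \eqref{ED} now yields $\E_a\D_bY=0$, so $\D_bY=0$ on $H'$ by uniqueness. Finally, $\D_aY=\E_aY+aE=0$.

After $n-r$ steps we obtain a symmetry. It is unique because every symmetry satisfies the equations solved at each step.
\end{proof}

\subsection{Necessity}
We need a norm that only sees frequencies close to a large number $\xi$. Fix $I=(-\rho,\rho)$, a number $0<\theta<1$ and an integer $J\ge1$, and put $\Lambda=\theta^2\xi$. For a bounded continuous function $F$ on $I$, define
\[
[F]_j=\sup\Big\{\Big|\int F\,e^{-\ii\xi x}\phi\,dx\Big|\ :\ \phi\in C_c^\infty(I),\ \sum_{l\le j}\Lambda^{-l}\|\phi^{(l)}\|_{L^1}\le1\Big\},
\]
and $\|F\|=\max_{0\le j\le J}\theta^{J-j}[F]_j$. For vectors we take the maximum over the components.

\begin{lemma}\label{norm}
The following estimates hold:
\begin{enumerate}
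\item[(a)] $\|F\|\le\sup|F|$;
\item[(b)] $\|gF\|\le\|F\|\sum_{l=0}^J\frac1{l!}(J/\Lambda)^l\sup_I|g^{(l)}|$;
\item[(c)] $\|F'-\ii\xi F\|\le\theta\xi\|F\|+\theta^J\sup|F'-\ii\xi F|$;
\item[(d)] $\|e^{\ii\xi x}\|\ge1/2$, provided that $\Lambda\rho\ge4J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear, and (b) is Leibniz's rule for $g\phi$. Integration by parts gives $[F'-\ii\xi F]_j\le\Lambda[F]_{j-1}$ for $j\ge1$, which proves (c). For (d), take a smooth probability density supported in $(-\rho/2,\rho/2)$ and convolve it with $J$ centred uniform densities of width $\rho/J$. The result $\phi$ has integral $1$ and satisfies $\|\phi^{(l)}\|_{L^1}\le(2J/\rho)^l$ for $l\le J$.
\end{proof}

\begin{proposition}\label{nec}
Let $s\kappa>1$. There is a point of $U$ at which the following holds, both for axial and for diagonal data. For some scalar $G^s$ germ $f$, no smooth symmetry has the data $f^\beta=fe_\beta$, $\beta=1,\dots,r$.
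\end{proposition}

\begin{proof}
Choose a block with $\kappa_\alpha=\kappa$ and write $m=m_\alpha$. Take as origin a point at which some $\bar b_k$ is non-zero.

\emph{Step 1: an unstable mode.} Let $A$ be the companion matrix
\[
A(w_0,\dots,w_{m-1})=\Big(w_1,\dots,w_{m-1},\ \sum_k\bar b_k(0)\,\ii^{\kappa(m-k)}w_k\Big).
\]
Write $\kappa=c/d$ in lowest terms, so that $d\ge2$. The non-zero eigenvalues of $A$ are the solutions of $\lambda^d=\ii^c\zeta$, where $\zeta$ runs over the non-zero roots of a real polynomial, and there is at least one such root. If $d\ge3$, one of the $d$-th roots of $\ii^c\zeta$ has positive real part. If $d=2$, then $c=1$, and $\ii\zeta$ and $\ii\bar\zeta$ cannot both be negative. So in either case $A$ has an eigenvalue with positive real part.

Let $\Pi$ be the spectral projector associated with all such eigenvalues. The vector $\mathbf f=(0,\dots,0,1)$ is cyclic for $A$, so $\Pi\mathbf f\ne0$.

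\emph{Step 2: an a priori bound.} Let $\sigma>0$ be small. Below, constants denoted by $C$ do not depend on $\sigma$ or $\xi$. For $s=\infty$, let $\mathcal B=C^\infty[-1,1]$. For $s<\infty$, let $\mathcal B$ be the Banach space of functions on $[-1,1]$ with norm $\sup_l\sup|f^{(l)}|/(h^ll!^s)$, where $h$ is so large that
\begin{equation}\label{hlarge}
s\,h^{-1/s}<\tfrac12\,\sigma^{3/s}\log(1/\sigma).
\end{equation}
Suppose that every $f\in\mathcal B$ is the datum of a smooth symmetry. For each large integer $j$, consider the pairs $(f,Y)$ in which $Y$ is a $C^{2m}$ symmetry with datum $f$ on the closed cube of half-side $1/j$. These pairs form a Fr\'echet space, and the projections of these spaces cover $\mathcal B$. By Baire's theorem and the open mapping theorem \cite[Theorem 2.11]{Ru}, one of the projections is surjective and open.

Apply this to the real and imaginary parts of $f=e^{\ii\xi x}$, with $\xi\ge1$. We obtain complex-valued symmetries $Y$ with this datum, defined on a fixed cube, such that $\|Y\|_{C^{2m}}\le M$, where
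\[
M=K\exp\big(s(\xi/h)^{1/s}\big)\quad(s<\infty),\qquad M=K\xi^K\quad(s=\infty).
\]
The constant $K$ and the cube may depend on $\sigma$. Fix $\rho\le\sigma$ smaller than the half-side of the cube. In Lemma \ref{norm} take
\[
\theta=\sigma,\quad J=\lfloor(\sigma^3\xi)^{1/s}\rfloor\quad(s<\infty),\qquad\theta=\xi^{-1/4},\quad J\text{ large and fixed}\quad(s=\infty).
\]
For large $\xi$ we have $\theta\le\sigma$ and $\Lambda\rho\ge4J$. The remainders produced below by (c) are $O(\theta^J\xi^DM)$, with $D$ depending only on $m$. They tend to zero as $\xi\to\infty$, by \eqref{hlarge} or by the choice of $J$.

Let $g(x,t)$ be any of the finitely many coefficients appearing below, and let $|t|\le\rho$. By (b),
\begin{equation}\label{freeze}
\|gF-g(0,0)F\|\le C\sigma\|F\|
\end{equation}
for large $\xi$. Indeed, for $s<\infty$ the $l$-th term in (b), $l\ge1$, is at most $C(CJ^s/\Lambda)^l\le C(C\sigma)^l$. For $s=\infty$ it tends to zero.

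\emph{Step 3: reduction to an ordinary differential inequality.} Let $W$ be the restriction of $Y^{(\alpha)}$ to the plane $u=xe_\alpha+t\epsilon_\alpha$. By \eqref{tri}, $L_1W=0$. So $Z=SW$ and $\hat V=VW$ satisfy
\[
\d_tZ=B_1Z+C_1\hat V,\qquad\d_x\hat V=A_0\hat V+A_1Z .
\]
The second equation, (c) and \eqref{freeze} give $\|\hat V\|\le C\xi^{-1}\|Z\|$, up to a remainder. For $0\le\tau\le\tau_1:=\rho\xi^\kappa$, put
\[
w_k(\tau)=\xi^{-(m-1)(1-\kappa)-k\kappa}\,(\ii\xi)^{-n_k}\,Z_k(\cdot,\xi^{-\kappa}\tau).
\]
Up to a factor independent of $k$, the modulus of this scaling is $\xi^{-\mu_k}$. Hence $\hat V$ contributes at most $C\xi^{-\kappa}\|w\|$ to $dw/d\tau$, up to a remainder.

By (c), a term of order $j$ in $(B_1)_{kl}$ contributes at most $C\xi^{j+\mu_l-\mu_k-\kappa}\|w\|$, up to a remainder. By \eqref{ordB} the exponent is never positive, so only the terms for which it vanishes matter. These are read off from
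\[
\delta_1S_k=\d_x^{n_k-n_{k+1}}S_{k+1}\quad(k<m-1),\qquad\delta_1S_{m-1}=\sum_l\d_x^{n_{m-1}}b_l\,\d_x^{-n_l}S_l .
\]
Their orders $\kappa+\mu_k-\mu_l$ are integers greater than $-1$, so they do belong to the differential part $B_1$. Replacing $\d_x$ by $\ii\xi$ and freezing the coefficients at the origin turns them into the matrix $A$. Therefore, uniformly in $\tau$,
\begin{equation}\label{ode}
\Big\|\frac{dw}{d\tau}-Aw\Big\|\le C\sigma\|w\|+o(1)\qquad(\xi\to\infty).
\end{equation}

\emph{Step 4: the initial value.} On the cube of half-side $\rho$ in $\Sigma$, equation \eqref{inteq} gives $|Y^{(\beta)}-e^{\ii\xi x^\beta}e_\beta|\le C\rho\sup|Y|$ for all $\beta$. Hence $\sup|Y|\le C$ there, and $|W(x,0)-e^{\ii\xi x}e_\alpha|\le C\sigma$. The leading term of $S_k$ is $\d_x^{n_k+k}\ell_{m-k}$. By (a) and (c), $w_k(0)=o(1)$ for $k<m-1$, and
\[
\big\|w(0)-\ii^{m-1}e^{\ii\xi x}\,\mathbf f\big\|\le C\sigma+o(1).
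\]
Together with (d), this gives
\begin{equation}\label{lower}
\|w(0)\|\le C,\qquad\|\Pi w(0)\|\ge\tfrac12|\Pi\mathbf f|-C\sigma-o(1).
\end{equation}

\emph{Step 5: the contradiction.} Let $\nu>0$ be less than half of the smallest positive real part of an eigenvalue of $A$. Put $\mathcal N=\max_{0\le\tau\le\tau_1}e^{-\nu\tau}\|w(\tau)\|$. Since $s\kappa>1$,
\[
e^{-\nu\tau_1}\|w(\tau_1)\|\le CMe^{-\nu\rho\xi^\kappa}=o(1).
\]
Apply the variation of constants formula to \eqref{ode}, forwards from $0$ for $(1-\Pi)w$ and backwards from $\tau_1$ for $\Pi w$. We obtain
\[
\mathcal N\le C\|w(0)\|+C\sigma\mathcal N+o(1),\qquad\|\Pi w(0)\|\le C\sigma\mathcal N+o(1).
\]
For small $\sigma$ this gives $\|\Pi w(0)\|\le C\sigma+o(1)$, which contradicts \eqref{lower}.
\end{proof}

\subsection{The completeness theorem}
We can now state the main result.

\begin{theorem}\label{main}
Let $1<s\le\infty$, and let the system \eqref{sys} be integrable and of class $G^s$ on $U$, with Levi index $\kappa$. The following are equivalent:
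\begin{enumerate}
\item[(i)] $s\kappa\le1$ (that is, $\kappa=0$ if $s=\infty$);
\item[(ii)] the symmetries are complete in $G^s$;
\item[(iii)] all $G^s$ data on any transversal $G^s$ curve extend to a $G^s$ symmetry;
\item[(iv)] the hodograph method is complete in $G^s$.
\end{enumerate}
When these hold, the symmetries in \emph{(ii)--(iv)} are unique. When \emph{(i)} fails, \emph{(ii)--(iv)} fail even if $C^\infty$ symmetries are allowed.
\end{theorem}

\begin{proof}
Assume (i). Proposition \ref{suff} with axial data gives (ii). By Lemmas \ref{straight} and \ref{invar}, the same proposition with diagonal data gives (iii). It also gives uniqueness, and (iv) is a special case of (iii).

If (i) fails, Proposition \ref{nec} contradicts (ii) and (iii). Suppose that (iv) holds with smooth symmetries. Since $X$ is a symmetry, we may take $t_0=0$. Let $p\in U$, and let $f$ be a $G^s$ germ with $f'(0)\ne0$. Applying (iv) to $\varphi(x)=p+f^{-1}(x)e$, we get a symmetry with $Y(p+xe)=f(x)e$. Every $G^s$ germ is a difference of two such germs $f$, so Proposition \ref{nec} is contradicted again.
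\end{proof}

\begin{corollary}\label{general}
Let $s\kappa\le1$. Every $G^s$ solution of \eqref{sys} is given by \eqref{hod}, with a $G^s$ symmetry, near any point at which $u^{1(\alpha)}_x\ne0$ for all $\alpha$. Every transversal $G^s$ Cauchy problem has exactly one local $G^s$ solution.
\end{corollary}

\begin{proof}
We follow Tsarev's argument \cite{Ts}. Given a solution $u(x,t)$, apply Lemma \ref{straight} and Proposition \ref{suff} with $t$ as a parameter. This yields symmetries $Y_t$, jointly of class $G^s$, such that
\[
Y_t(u(x,t))=xe+tX(u(x,t)).
\]
As in Lemma \ref{formula}, differentiation gives $Ku_x=e$ and $\d_tY_t+Ku_t=X$, where $K=\d_e(Y_t-tX)$. Since $u_t=Xu_x$, the symmetry $\d_tY_t$ vanishes on the curve $u(\cdot,t)$. By uniqueness with parameters, $\d_tY_t=0$. Thus $u$ satisfies \eqref{hod} with the symmetry determined by its initial datum. The last claim now follows from Lemma \ref{formula}.
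\end{proof}

\subsection{Examples}
We first make the criterion explicit. The block label is omitted, so that $X^i=X^{i(\alpha)}$ and $\d_j=\d/\d u^{j(\alpha)}$. The size of the other blocks is arbitrary.

\begin{proposition}\label{small}
Consider a block of size $m\ge2$.
\begin{enumerate}
\item[(a)] If $\d_jX^i=0$ for $j>i$, then $\kappa_\alpha=0$.
\item[(b)] We have $\kappa_\alpha=1-1/m$ if and only if $\d_mX^1\not\equiv0$. In particular, for $m=2$ the index vanishes if and only if $\d_2X^1\equiv0$.
\item[(c)] Let $m=3$ and $g=-\d_2X^1/X^2$. Then $\kappa_\alpha$ equals $2/3$, $1/2$ or $1/3$ according as the first of the functions
\[
\d_3X^1,\qquad\d_2X^1+\d_3X^2,\qquad\Delta=\d_2g-\frac{g}{X^2}\big(\d_1X^1-\d_3X^3+2gX^3\big)
\]
that does not vanish identically is the first, the second or the third. If all three vanish, then $\kappa_\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
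Write $G=G_\epsilon$ and denote its entries by $G_{ij}$. Its first column is zero.

(a) The construction in Lemma \ref{conn} shows that $G$ is lower triangular. In $\delta_1^i\ell_l$ each $\d_x$ comes with a factor $N$, so the order never exceeds $m-1$. Lemma \ref{growth} gives $\kappa_\alpha=0$.

(b) The part of order $m-1$ of $T_m$ is $-\ell_m\sum_iN^iGN^{m-1-i}\d_x^{m-1}$. It follows that
\[
b_k=-\operatorname{tr}(N^{m-1-k}G)\,\d_x^{m-1-k}+(\text{lower order}).
\]
The index is $1-1/m$ exactly when $\ord b_0=m-1$, that is, when $G_{1m}\not\equiv0$. The construction in Lemma \ref{conn} gives $G_{1m}=-\d_mX^1/X^2$.

(c) Assume $\d_3X^1\equiv0$, so that $G_{13}=0$. By \eqref{sym}, $G_{\epsilon^2}\epsilon=G\epsilon^2$ and $G_{\epsilon^2}\epsilon^2=\epsilon G\epsilon^2-\epsilon^2G\epsilon$. The identity $G_aX=a\,\d_1X-\d_aX$ then gives
\[
G_{12}=g,\qquad X^2G_{23}=-\d_3X^2,\qquad X^2G_{33}=\d_1X^1-\d_3X^3+X^3(G_{12}-G_{23}).
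\]
We have $\ord b_0\le1$ and $b_1=-(G_{12}+G_{23})\d_x+\cdots$. So $\kappa_\alpha=1/2$ unless $G_{23}=-g$, that is, unless $\d_2X^1+\d_3X^2\equiv0$. In the latter case put $P=\d_x\ell_1+g\ell_3$. Then
\begin{gather*}
\delta_1\ell_3=(\d_x-G_{32})\ell_2-G_{33}\ell_3,\qquad\delta_1\ell_2=P-G_{22}\ell_2,\\
\delta_1P=\Delta\,\ell_3-(\d_1g+gG_{32})\ell_2 .
\end{gather*}
Hence $\ell_2$ and $P$ are combinations of $T_0,T_1,T_2$ with coefficients of negative order. Moreover, $T_3-\Delta\,\d_xT_0$ is a combination of $T_0,T_1,T_2$ with coefficients of order at most zero. This proves the claim.
\end{proof}

By part (a), Theorem \ref{main} contains the completeness theorem of \cite{LPG2}. The following examples show that it goes strictly further.

Let $\eta$ be a linear form on $\A$, and put $Y_a=\eta(u)a-\eta(au)e$ for $a\in\A$. We have
\[
[dY_a,Y_b]\,v=\eta(u)\big(\eta(bv)a+\eta(av)b-\eta(v)ab-\eta(abv)e\big),
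\]
which is symmetric in $a$ and $b$. So these flows commute. Where $\eta(u)\ne0$, the fields $Y_a$ and $e$ span $\A$. By Remark \ref{formal}, $X=Y_a$ is then integrable for every generator $a$ of $\A$.
\begin{itemize}
\item For one block of size three, $a=\epsilon$ and $\eta=u^3$ give $X=(-u^2,u^3,0)$. The three functions in Proposition \ref{small}(c) vanish, so the method is complete in $C^\infty$. However, $\d_2X^1\ne0$, so \eqref{DT} fails.
\item For blocks of sizes two and one, $a=\epsilon_1+e_2$ and $\eta=u^{2(1)}$ give
\[
X^{1(1)}=-u^{1(1)},\qquad X^{2(1)}=u^{2(1)},\qquad X^{1(2)}=u^{2(1)}-u^{1(1)}.
\]
Again $\kappa=0$, while \eqref{DT} fails across the blocks.
\end{itemize}

In the opposite direction, take the integrable system $X=u-\varepsilon u^3e$, with $\varepsilon\ne0$ and one block of size three. It is the example used in \cite[Section 4.3]{LPG2} to illustrate the difficulties beyond \eqref{DT}. Its index is $2/3$, so the method is complete in $G^s$ exactly for $s\le3/2$.

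Finally, we show that integrability places no further restriction on the index. The construction is the dressing method (see for instance \cite{SW}).

\begin{proposition}\label{all}
Let $m\ge2$ and $0\le c<d\le m$. There is an analytic integrable system with one block of size $m$ and with Levi index $c/d$.
\end{proposition}

\begin{proof}
Let $E_{1d}$ be the matrix unit, and put $M(\xi)=N+\xi^{c-d}E_{1d}$. Its characteristic polynomial is $\lambda^{m-d}(\lambda^d-\xi^{c-d})$. Thus $M$ is not nilpotent and $M^m=\xi^{c-d}M^{m-d}$. It follows that $(\xi M)^i$ has degree $ic/d+O(1)$ in $\xi$.

For small $y$, the loop $g=\exp\big(\sum_{j=1}^{m-1}y_j\xi M^j\big)$ on $|\xi|=1$ has a unique Birkhoff factorisation $g=g_-g_+$. Here $g_+$ is holomorphic and invertible inside the circle, $g_-$ is so outside, and $g_-(\infty)=I$. The factors are analytic in $y$ and have real coefficients. In the identity
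\[
(\d_{y_j}g_+)g_+^{-1}=g_-^{-1}\xi M^jg_--g_-^{-1}\d_{y_j}g_-,
\]
the left-hand side has no negative powers of $\xi$, and the right-hand side is $\xi N^j+O(1)$ at infinity. So both sides equal $\xi N^j-G_j(y)$ for some matrices $G_j$. The corresponding operators \eqref{Lj} commute.

The symbols of the rows $\delta_1^i\ell_l$ form the matrix $P_i=(\d_{y_1}^ig_+)g_+^{-1}$. Applying Leibniz's rule to $g_+=g_-^{-1}g$ and to $g=g_-g_+$ shows that
\[
\max_{l\le i}\deg P_l=\max_{l\le i}\deg(\xi M)^l .
\]
By Lemma \ref{growth}, the index is $c/d$.

The functions $H=g_+(y,0)e$ and $\tilde H=g_+(y,0)\epsilon$ are killed by all the $L_j$. Put $X=H^{-1}\tilde H$, the inverse being taken in $\A$. Then $X(0)=\epsilon$, so $X$ generates $\A$ near the origin. The operators $H^{-1}L_jH=\d_{y_j}-N^j\d_x+G'_{\epsilon^j}$ commute and kill $e$ and $X$. By Lemma \ref{growth} they have the same index as the $L_j$.

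Extend $G'$ linearly, with $G'_e=0$. Commutativity gives $[G'_a,b]=[G'_b,a]$, and hence $G'_ab=G'_ba$. Therefore $G'_X=-dX+\d_eX$, and $[G'_a,X]=[G'_X,a]=-[dX,a]$. By Lemma \ref{conn}, $G'$ is the natural connection of $X$. So $X$ is integrable and has index $c/d$.
\end{proof}

\section{Conclusions and an open problem}

For a regular integrable system with real eigenvalues, the reach of the generalised hodograph method is governed by one rational number. The method gives the general transversal solution in $C^\infty$ exactly when $\kappa=0$. Otherwise it does so exactly in the Gevrey classes of order at most $1/\kappa$. Integrability enters in three ways: it decouples the blocks, it lets one nilpotent direction control the others, and it makes the successive extensions compatible.

The results are local and assume a constant Jordan type. Their negative part concerns the symmetries and the formula \eqref{hod}. We have not shown that, when $s\kappa>1$, the nonlinear Cauchy problem lacks solutions of every other kind.

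It would be interesting to extend the criterion to the cyclic F-manifolds of \cite{AL1}, at points where eigenvalues collide. There the decomposition into blocks is lost, and one expects the threshold to depend also on the rate at which the eigenvalues meet.

\end{document}
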